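\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NK}{N^{(K)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathsf c}
\newcommand{\sg}{\mathsf s}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Sin}{\Sigma_{\rm in}}
\newcommand{\Sout}{\Sigma_{\rm out}}
\DeclareMathOperator{\dist}{dist}

\title{Exponentially long survival without an attractor\\ in large population birth and death systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multispecies birth and death processes whose rates are scaled by a large parameter $K$. An attractor of the limiting differential system lying away from extinction makes the population survive for a time exponentially large in $K$. We prove that the converse is false, even for polynomial rates. In our example every attractor contains the extinction state, and an arbitrarily weak forcing drives the differential system to extinction from any initial condition. Nevertheless all the species coexist during a time $e^{cK}$. The extinction rate is exponentially small, and so is the mass given by the quasi-stationary distribution to a neighborhood of extinction. Exponentially long coexistence without an interior attractor also occurs for quadratic mass action rates. We show that it is impossible for smooth rates and at most three species.
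\end{abstract}

\section{Introduction}

\subsection{The model and main results}

A community of $d$ species is described by the vector $n\in\Z_+^d$ of its abundances. An individual of species $j$ is born at rate $KB_j(n/K)$ and one dies at rate $KD_j(n/K)$. The functions $B_j,D_j$ are smooth and nonnegative on $\R_+^d$, they vanish at the origin, and $D_j(x)=0$ when $x_j=0$. We call $\NK$ the resulting process and $\tau_0$ its extinction time. On bounded time intervals $\NK/K$ approaches, as $K\to\infty$, the semi-flow $(\varphi_t)$ of
\[
\dot x=X(x),\qquad X=B-D .
\]
For $G\subset\R_+^d$ we write $K*G=(KG)\cap\Z^d$ and $T_G=\inf\{t\ge0:\NK(t)/K\notin G\}$. A quasi-stationary distribution (q.s.d.) is a probability $\nu_K$ on $\Z_+^d\setminus\{0\}$ such that
\[
\PP_{\nu_K}\big(\NK(t)\in\cdot\,,\ \tau_0>t\big)=e^{-\lambda_Kt}\,\nu_K\qquad(t\ge0),
\]
and $\lambda_K$ is its extinction rate.

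When $X$ has a globally attracting positive equilibrium, Chazottes, Collet and M\'el\'eard \cite{CCM1,CCM2} showed that $\lambda_K$ is exponentially small. In the same setting Collet, Mart\'{\i}nez and M\'el\'eard \cite{CMM} describe the trajectory up to extinction. They consider open sets on whose boundary $X$ points strictly inwards. Each of them has a positive potential barrier and an exponentially large exit time, and the successive exits are asymptotically Poissonian. General attractors produce exponential time scales as well \cite{FW,Kif,FS,BFW}.

These results support the usual practice of identifying the persistence of a community with the presence of an attractor away from extinction. They justify one half of this identification. Our subject is the other half: \emph{if a large population survives for an exponentially long time, is an attractor responsible for it?}

We need two definitions. A \emph{path} is a Lipschitz curve $\gamma:[0,T]\to\R_+^d$, and its \emph{control} is $u=\dot\gamma-X(\gamma)$. An \emph{attractor} is a nonempty compact invariant set which attracts uniformly one of its neighborhoods. Attractors resist weak forcing (see \cite{Con}): given a neighborhood $U$ of an attractor, the paths issued from the attractor with $\|u\|_\infty$ small enough remain in $U$. We call $(0,\infty)^d$ the open orthant, and $[x]$ is the vector of integer parts of $x$.

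Our main result answers the question negatively.

\begin{theorem}\label{main}
Let $d=41$. There exist polynomial rates $B,D$, with $B_j>0$ on $\R_+^d\setminus\{0\}$ and $D_j/x_j$ a positive polynomial on $\R_+^d$, such that the process does not explode, dies out almost surely, and has the following properties.
\begin{enumerate}[(i)]
\item For every $x\in\R_+^d$ and $\eps>0$ there is a path from $x$ to $0$ with $\|u\|_\infty\le\eps$. In particular every attractor of $X$ contains $0$.
\item For every $x_0$ in the open orthant with $5<\|x_0\|_1<8$, there are a compact subset $G$ of the open orthant and $c>0$ such that, for $K$ large,
\begin{equation}\label{survival}
\PP_{[Kx_0]}\big(T_G>e^{cK}\big)\ge1-e^{-cK}.
\end{equation}
\item There is $c>0$ such that, for $K$ large, every q.s.d.\ satisfies
\[
\lambda_K\le e^{-cK},\qquad \nu_K\big(\{n:\|n\|_1\le K\}\big)\le e^{-cK}.
\]
\end{enumerate}
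\end{theorem}

The paper has two other main results. The first shows that pairwise interactions suffice, at the price of more species.

\begin{theorem}\label{quadratic}
For some $d$ there exist rates $B_j,D_j$ which are polynomials of degree at most two with nonnegative coefficients, such that $X$ has no attractor contained in the open orthant, while \eqref{survival} holds, with $G$ compact in the open orthant, for all $x_0$ in a nonempty open set.
\end{theorem}

The second shows that the answer is positive for small communities.

\begin{theorem}\label{low}
Let $d\le3$, and let the $B_j,D_j$ be $C^\infty$ and positive in the open orthant. If a compact subset $G$ of the open orthant contains no attractor, then
\[
\limsup_{K\to\infty}\frac1K\log\max_{n\in K*G}\EE_n(T_G)\le0 .
\]
\end{theorem}

We know of no earlier example as in Theorem \ref{main}, even with $C^\infty$ rates. The closest results concern the difference between paths of small control and paths of small large deviation cost. For randomly perturbed maps, Faure and Schreiber \cite{FS} proved that the two corresponding notions of recurrence class agree when there are finitely many classes of the second kind. Schreiber \cite[Problem 2]{Sch} asked, in discrete time, whether the q.s.d.\ must concentrate on the extinction set when there is no positive attractor. Part (iii) shows that for birth and death processes this fails at the exponential scale. Fathi, Figalli and Rifford \cite{FFR} proved that the two notions of recurrence agree for smooth flows in dimension at most three, and we deduce Theorem \ref{low} from their work. Our examples are special ones, and we make no claim about generic rates. We do not decide the dimensions $4\le d\le40$, nor the case of Lotka--Volterra rates.

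The mechanism is as follows. The proportions of the species can run a counter in a large base $A$, whose successive digits are stored at smaller and smaller scales. An error which is exponentially small in $n$ can add one unit to the $n$-th digit, and the dynamics propagates the carries. Arbitrarily small errors can therefore advance the counter. However, about $A^n$ of them are required, and the sum of their fourth powers stays bounded below. The total population collapses only if the counter advances by five units in one uninterrupted run. The errors made by the process in unit time have order $K^{-1/2}$, which leads to the following time scales:
\begin{center}
\begin{tabular}{ll}
one step of the counter & $1$\\
bound on the mean duration of a run & $K$\\
time needed for the fourth powers of typical errors to add up & $K^2$\\
survival time & at least $e^{cK}$.
\end{tabular}
\end{center}

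Several ideas come from elsewhere. The arithmetic of digits is that of Whitney's function which is not constant on an arc of critical points \cite{Whi}, a type of example brought to action minimization by Mather \cite{Mat}. Those constructions have only finitely many derivatives. To avoid this loss we let the dynamics bring each digit in turn to the macroscopic scale, using the self-similarity of the Tower of Hanoi (see \cite{AS}). The coding of stacks by affine maps follows Moore \cite{Moo}, and our counter is akin to the aperiodic machines of \cite{BCN,KO}. Polynomial rates are obtained by letting a chaotic flow drive the monodromy of a complex differential equation, as in the study of Riccati foliations \cite{BGV}. Theorem \ref{quadratic} uses a stabilized form of Brenig's embedding \cite{Bre}.

Section \ref{sec:trap} gives a criterion for exponentially long survival which involves no attractor. The counter is built in Section \ref{sec:counter}, and is realized by a polynomial vector field in Section \ref{sec:poly}. Theorems \ref{main} and \ref{quadratic} are proved in Section \ref{sec:proof}, and Theorem \ref{low} in the Appendix.

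\subsection{Standing conventions}

Paths and controls are defined in the same way for any vector field. We put
\[
\|u\|_*=\|u\|_{L^\infty[0,T]}+\|u\|_{L^4[0,T]} .
\]
The closed $\delta$-neighborhood of a set $E$ is $E^\delta$, and $\T=\R/\Z$. The constants $C$ never depend on $K$ or on the duration of a path. Two elementary facts, valid on compact sets, will often be used.
\begin{description}
\item[(P1)] A smooth change of coordinates, or a change of time with speed between two positive constants, transforms paths into paths for the transformed vector field. It multiplies the $L^\infty$ and $L^4$ norms of the control by bounded factors.
\item[(P2)] An endpoint of a path can be displaced by a small vector $v$, by adding a linear ramp on a time interval of length $t_1\le T$. The path moves by at most $\|v\|$, and the control by at most $(C+1/t_1)\|v\|$.
\end{description}

\section{A survival estimate for the birth and death processes.}\label{sec:trap}

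Near an attractor the flow erases small errors in bounded time. Without an attractor they may accumulate, and we have to follow them over times of order $K^2$.

\begin{theorem}\label{trap}
Let the rates be smooth and positive in the open orthant. Let $V,W\subset G$ be compact subsets of the open orthant with the following properties.
\begin{description}
\item[(H1)] There is a $C^3$ function $r$ on a neighborhood of $W$ such that $\nabla r\ne0$ and $\langle X,\nabla r\rangle=0$ on $W$.
\item[(H2)] There is $\eta>0$ such that, for every path $\gamma$ with $\gamma(0)\in V$ and $\|u\|_*\le\eta$, the closed ball of center $\gamma(t)$ and radius $\eta$ lies in $G$ for all $t$, and in $V\cup W$ for all $t\ge1$.
\end{description}
Then there is $c>0$ such that, for $K$ large, all $n\in K*V$ and all integers $j\ge0$,
\[
\PP_n(T_G>j)\ge\big(1-e^{-cK}\big)^j .
\]
\end{theorem}

\begin{proof}
Modify the rates outside a neighborhood of $G$, so that they are bounded and Lipschitz on $\R^d$. This affects neither the hypotheses nor the law of $T_G$. Write $x(t)=\NK(t)/K$, call $(\mathcal F_t)$ its filtration, and put
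\[
e_k=\sup_{0\le s\le1}\|x(k+s)-\varphi_s(x(k))\|,\qquad \bar e_k=\min(e_k,1).
\]

\emph{Step 1: accumulation of errors.} Let $M(t)=x(t)-x(0)-\int_0^tX(x(s))\,ds$. For $|a|\le1$, the process $\exp(aKM_j(t)-CKa^2t)$ is a supermartingale. By Gronwall's lemma, $e_k\le C\sup_{s\le1}\|M(k+s)-M(k)\|$. The maximal inequality, with $a$ proportional to $\pm v$, gives a constant $\kappa>0$ such that
\[
\PP(\bar e_k\ge v\mid\mathcal F_k)\le2d\,e^{-2\kappa Kv^2}\qquad(v\ge0).
\]
Since $e^y-1\le ye^y$ and $\bar e_k^{\,4}\le\bar e_k^{\,2}$,
\[
\EE\big(e^{\kappa K\bar e_k^{\,4}}\mid\mathcal F_k\big)
\le1+\frac\kappa K\,\EE\big((K\bar e_k^{\,2})^2e^{\kappa K\bar e_k^{\,2}}\mid\mathcal F_k\big)\le1+\frac CK .
\]
Let $\eta_1\in(0,1)$ be a small constant, fixed in Step 3, and let $L=[\eps K^2]$. Then
\begin{equation}\label{accum}
\PP_n\Big(\sum_{k<L}\bar e_k^{\,4}\ge\eta_1^4\Big)\le\exp\big(-\kappa\eta_1^4K+C\eps K\big).
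\end{equation}
We choose $\eps>0$ so small that the exponent is negative.

\emph{Step 2: sojourns in $W$.} Let $f=e^{ar}$ and let $\mathcal L$ be the generator of $x(\cdot)$. By (H1) and Taylor's formula, on $W$,
\[
\mathcal Lf=\frac f{2K}\sum_j(B_j+D_j)\big(a^2(\partial_jr)^2+a\,\partial_j^2r\big)+O(K^{-2}).
\]
For a fixed large $a$ this is at least $1/(CK)$ when $K$ is large. Dynkin's formula gives $\EE_m(T_W)\le CK$ for all $m$. By the Markov property, $\PP_m(T_W>2CKi)\le2^{-i}$ for all integers $i$. Hence
\begin{equation}\label{sojourn}
\PP_n\big(x(t)\in W\text{ for all }t\in[1,L]\big)\le2^{-[(L-1)/(2CK)]},
\end{equation}
which is exponentially small in $K$.

\emph{Step 3: return to $V$.} Let $n\in K*V$, and assume that the events in \eqref{accum} and \eqref{sojourn} do not occur. Define a path on $[0,L]$ by
\[
\gamma(k+s)=\varphi_s(x(k))+s\big(x(k+1)-\varphi_1(x(k))\big),\qquad0\le s\le1 .
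\]
On $[k,k+1]$ its control is at most $Ce_k$, and $\|\gamma-x\|\le2e_k$. For $\eta_1$ small we get $\|u\|_*\le\eta$ and $\sup\|\gamma-x\|\le\eta$. By (H2), $x(t)\in G$ on $[0,L]$ and $x(t)\in V\cup W$ on $[1,L]$. Since $x$ does not stay in $W$, it visits $V$ during $[1,L]$.

Thus $\sigma=\inf\{t\ge1:x(t)\in V\}$ satisfies $\PP_n(\sigma<T_G)\ge1-e^{-cK}$, uniformly in $n\in K*V$. We conclude by applying the strong Markov property $j$ times.
\end{proof}

\section{A self-similar counter.}\label{sec:counter}

\subsection{Definition}

Fix $\rho=2^{-17}$ and $A=2^{75}$, so that
\begin{equation}\label{base}
55\,\rho^{-4}\le A/2 .
\end{equation}
The set of \emph{states} is $Q=\{\circ\}\cup(\{+,-\}\times\{0,1\})$. A state $q=(s,c)$ has a sign $\sg(q)=s$ and a carry $\cc(q)=c$. We also put $\sg(\circ)=+$ and $\cc(\circ)=0$. A \emph{label} is a pair $\ell=(q,a)$ with $q\in Q$ and $a\in\{0,\dots,A-1\}$. It determines the state
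\[
\alpha(q,a)=\Big(-\sg(q),\Big\lfloor\frac{a+\cc(q)}A\Big\rfloor\Big)\in Q\setminus\{\circ\}.
\]

A \emph{stack} is a point of the closed unit polydisc $I\subset\C^5$, endowed with the norm $|S|=\max_i|S^i|$. The lattice $(4\rho\Z)^5$ has $(2^{16}-1)^5\ge5A$ points of norm less than $1$. We assign distinct such points $v_\ell$ to the labels, with $v_{(\circ,0)}=0$, and write
\[
\ell S=v_\ell+\rho S\qquad(S\in I).
\]
We say that the stack $\ell S$ has \emph{top} $\ell$. The polydiscs $\ell I$ lie in the interior of $I$, at mutual distance at least $2\rho$. Therefore
\begin{equation}\label{sametop}
\text{two stacks which have tops and are at distance $<2\rho$ have the same top.}
\end{equation}

A \emph{transfer} acts on a pair (source stack, target stack) by one of the rules
\begin{align}
\big((\circ,a)S,\ \ell S'\big)&\longmapsto\big(S,\ (\alpha(\ell),a)\,\ell S'\big),\tag{T1}\\
\big((\alpha(\ell),a)\,\ell S,\ S'\big)&\longmapsto\big(\ell S,\ (\circ,a')S'\big),\qquad a'=a+\cc(\alpha(\ell))\bmod A.\tag{T2}
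\end{align}
It is undefined if the pair has neither form.

A \emph{configuration} is $p=(k,q;S_1,S_2,S_3)\in\Z\times Q\times I^3$. We call $k$ its \emph{count} and put $\cc(p)=\cc(q)$. Its successor $Fp$ is defined as follows.
\begin{enumerate}[1)]
\item If $q\ne\circ$, we require that $S_3$ have a top $\ell$ with $\alpha(\ell)=q$.
\item We make a transfer from $S_1$ to $S_2$ if $\sg(q)=+$, and from $S_2$ to $S_1$ if $\sg(q)=-$. These two stacks become $S_1'$ and $S_2'$.
\item We put $Fp=(k+\cc(q),q';S_3,S_1',S_2')$, where $q'=\circ$ if $q\ne\circ$, and $q'=\alpha(\text{top of }S_2')$ if $q=\circ$.
\end{enumerate}
Let $\Dom$ be the domain of $F$. Fixing $k$, $q$ and the labels read in 1) and 2) splits $\Dom$ into disjoint \emph{pieces}, finitely many for each $k$. Each piece is a closed polydisc. On a piece, apart from the cyclic permutation, each stack undergoes the identity, a fixed map $S\mapsto\ell S$, or the inverse of such a map.

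The map $F$ is injective. Indeed, $q=\circ$ if $q'\ne\circ$, and otherwise $q$ is read from the top of $S_3$. This gives $k$ and the direction of the transfer. The new top of the target tells which of (T1), (T2) was used, and each rule is injective.

A configuration is \emph{exact} if its stacks belong to the Cantor set $\bigcap_n\bigcup_{\ell_1,\dots,\ell_n}\ell_1\cdots\ell_nI$. The map $F$ preserves exactness, and the exact configurations of a piece form a compact subset of its interior. Since $0=(\circ,0)0$, the configurations
\[
o_k=(k,\circ;0,0,0)
\]
are exact and belong to $\Dom$.

Finally, $\dist(p,\tilde p)$ denotes $\max_i|S_i-\tilde S_i|$ if the two states agree, and $2$ otherwise. It ignores the counts and never exceeds $2$.

\subsection{Renormalization}

For $0\le a<A$ let
\[
R(Ak+a,q;S_1,S_2,S_3)=\big(k,\alpha(q,a);S_2,S_1,(q,a)S_3\big).
\]
This map stores the state and the last digit of the count in a new label.

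\begin{lemma}\label{renorm}
If $p\in\Dom$, then $F^2Rp$ is defined and equals $RFp$.
\end{lemma}

\begin{proof}
Let $p=(Ak+a,q;S_1,S_2,S_3)$ and $Fp=(Ak'+a',q';S_3,S_1',S_2')$. Then $k'=k+\cc(\alpha(q,a))$ and $a'=a+\cc(q)\bmod A$. The configuration $Rp$ satisfies 1). Its sign is reversed and its first two stacks are exchanged, so it makes the same transfer as $p$:
\[
FRp=\big(k',\circ;(q,a)S_3,S_2',S_1'\big).
\]
The next transfer goes from $(q,a)S_3$ to $S_2'$. If $q=\circ$, then $S_2'$ has a top $\ell$ with $\alpha(\ell)=q'$, and (T1) applies. If $q\ne\circ$, requirement 1) for $p$ says exactly that (T2) applies. In both cases the result is $(S_3,(q',a')S_2')$. Hence
\[
F^2Rp=\big(k',\alpha(q',a');S_1',S_3,(q',a')S_2'\big)=RFp.\qedhere
\]
\end{proof}

\subsection{Small errors can advance the counter}

\begin{proposition}\label{chain}
For every $\eps>0$ there are exact configurations $p_0=o_0,p_1,\dots,p_T=o_5$ in $\Dom$ such that, for all $t<T$, $p_{t+1}$ has the same count and state as $Fp_t$, and $\dist(Fp_t,p_{t+1})\le\eps$.
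\end{proposition}

\begin{proof}
On configurations with state $\circ$ define, for $0\le a,b<A$,
\[
\Gamma(A^2k+Aa+b,\circ;S_1,S_2,S_3)=\big(k,\circ;(\circ,a)S_2,(\circ,b)S_3,S_1\big).
\]
We have $F\Gamma=R^2$. Indeed, with $\ell=(\alpha(\circ,b),a)$, both sides give $(k,\alpha(\ell);S_1,S_2,\ell\,(\circ,b)S_3)$. If $p$ and $F^jp$ both have state $\circ$, Lemma \ref{renorm} yields $F^{4j+1}\Gamma p=R^2F^jp=F\Gamma F^jp$. By injectivity,
\begin{equation}\label{Gamma}
F^{4j}\Gamma p=\Gamma F^jp .
\end{equation}
The map $\Gamma$ preserves exactness and sends $o_{A^2k}$ to $o_k$. Its third iterate adds to each stack two labels which depend only on the count. So the images under $\Gamma^n$ of two configurations with state $\circ$ and equal counts have equal counts, and are at distance at most $\eps_n=2\rho^{2\lfloor n/3\rfloor}$.

Let $\ell_\pm=((\pm,1),A-1)$ and $f_k=(k,\circ;(\circ,A-1)0,\ell_+0,0)$. Then
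\[
Ff_k=\big(k,(+,1);0,0,\ell_-\ell_+0\big)\in\Dom,
\]
and $F^2f_k$ has count $k+1$ and state $\circ$. Concatenate the orbit segments
\[
\big(F^j\Gamma^nf_k\big)_{0\le j<2\cdot4^n},\qquad k=0,\dots,5A^{2n}-1,
\]
and append $o_5$. By \eqref{Gamma}, the successor of the last term of the $k$-th segment is $\Gamma^nF^2f_k$. It has the same count and state as the next term of the sequence, and lies within $\eps_n$ of it. The first term $\Gamma^nf_0$ has count $0$ and is within $\eps_n$ of $o_0$. We replace it by $o_0$. Since $F$ is continuous at $o_0$, the sequence is as required for large $n$.
\end{proof}

\subsection{The price of advancing the counter}

\begin{proposition}\label{price}
For any $p_0,\dots,p_{T-1}\in\Dom$,
\[
\sum_{t=0}^{T-1}\cc(p_t)\le4+4(2\rho)^{-4}\sum_{t=0}^{T-2}\dist(Fp_t,p_{t+1})^4 .
\]
\end{proposition}

\begin{proof}
We argue by induction on $T$, the empty sequence being trivial. Counts play no role and are omitted. Let $e_t=\dist(Fp_t,p_{t+1})$, $E=\sum e_t^4$ and $\mathsf N=\sum\cc(p_t)$. Call $t\le T-2$ a \emph{break} if $e_t\ge2\rho$. The number $m$ of breaks satisfies $m\le(2\rho)^{-4}E$. Call $t\le T-2$ \emph{regular} if it is not a break and the state of $p_t$ is not $\circ$. The other indices contribute at most $m+1$ to $\mathsf N$.

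Let $t$ be regular. By requirement 1) we can write
\[
p_t=\big(\alpha(q,a);S_2,S_1,(q,a)S_3\big),\qquad Fp_t=\big(\circ;(q,a)S_3,S_2',S_1'\big).
\]
The configuration $p_{t+1}$ has state $\circ$ and belongs to $\Dom$, so its first stack has a top. By \eqref{sametop},
\[
p_{t+1}=\big(\circ;(q,a)\tilde S_3,\tilde S_2',\tilde S_1'\big),\qquad|\tilde S_3-S_3|\le e_t/\rho,\quad|\tilde S_i'-S_i'|\le e_t .
\]
Define $\hat p_t=(q;S_1,S_2,\tilde S_3)$, $a_t=a$ and $a_t'=a+\cc(q)\bmod A$.

We claim that $\hat p_t\in\Dom$. Its transfer is the one made by $p_t$. If $q\ne\circ$, requirement 1) holds because (T2) applies to $p_{t+1}$. This proves the claim. As in Lemma \ref{renorm},
\begin{equation}\label{two}
F\hat p_t=\big(q';\tilde S_3,S_1',S_2'\big),\qquad
Fp_{t+1}=\big(\alpha(q',a_t');\tilde S_1',\tilde S_3,(q',a_t')\tilde S_2'\big).
\end{equation}
The same $q'$ appears in both formulas: when $q=\circ$, the stacks $S_2'$ and $\tilde S_2'$ both have tops, and these agree by \eqref{sametop}. The definition of $\alpha$ also gives
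\begin{equation}\label{carry}
A\,\cc(p_t)=\cc(\hat p_t)+a_t-a_t' .
\end{equation}

The $\hat p_t$, with $t$ regular, form a sequence in $\Dom$ of length less than $T$. Let $\hat{\mathsf N}$ and $\hat E$ be the corresponding sums. Say that two successive regular indices are \emph{linked} if there is no break between them. At most $m$ successive pairs are not linked.

A linked pair has the form $(t,t+2)$, because the state $\circ$ alternates with the other states in the absence of breaks. By \eqref{two} and \eqref{sametop}, the third stack of $p_{t+2}$ then has top $(q',a_t')$. So $\hat p_{t+2}$ has state $q'$, and $a_{t+2}=a_t'$. Moreover, the three stacks of $\hat p_{t+2}$ differ from those of $F\hat p_t$ by at most
\[
e_{t+1},\qquad e_t+e_{t+1},\qquad e_t+(e_{t+1}+e_{t+2})/\rho
\]
respectively. Hence $\dist(F\hat p_t,\hat p_{t+2})^4\le27\rho^{-4}(e_t^4+e_{t+1}^4+e_{t+2}^4)$. Each error occurs in at most two of these bounds, and a pair which is not linked contributes at most $2^4$. By \eqref{base},
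\[
\hat E\le54\rho^{-4}E+16m\le55\rho^{-4}E\le AE/2 .
\]

Now sum \eqref{carry} over the regular indices. The digits cancel along linked pairs, so $\sum(a_t-a_t')\le(m+1)A$. With the induction hypothesis we obtain
\[
\mathsf N\le\frac{\hat{\mathsf N}}A+2(m+1)\le\frac4A+2(2\rho)^{-4}E+2+2(2\rho)^{-4}E\le4+4(2\rho)^{-4}E.\qedhere
\]
\end{proof}

\section{Realization by a polynomial vector field.}\label{sec:poly}

This section is devoted to the following statement.

\begin{theorem}\label{field}
There exist a simplex $\Delta\subset\R^{40}$, a polynomial vector field $Z$ pointing strictly inwards along every face of $\Delta$, compact sets $\Sin,\Sout\subset\Sigma$, and $\delta>0$ with $\Sigma^{4\delta}$ contained in the interior of $\Delta$, such that the following holds.
\begin{enumerate}[(a)]
\item For all $\xi\in\Delta$ and $\eps>0$ there is a path in $\Delta$, issued from $\xi$ and with $\|u\|_\infty\le\eps$, which reaches $\Sin$ and then stays in $\Sigma^\delta$ until it ends in $\Sout$.
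\item No path with $\|u\|_*\le\delta$ goes from $\Sin^{2\delta}$ to $\Sout^{2\delta}$ inside $\Sigma^{3\delta}$. In particular these two sets are disjoint.
\item On a neighborhood of $\Sigma^{4\delta}$ there is a smooth function $r$ with $\nabla r\ne0$ and $\langle Z,\nabla r\rangle=0$.
\end{enumerate}
\end{theorem}

A polynomial approximation of $F$ would not do, since Proposition \ref{chain} shows that arbitrarily small errors matter. We realize the affine branches of $F$ exactly, as monodromies. A monodromy depends only on the homotopy class of a loop, so the loops can be approximated freely.

\subsection{Affine maps as monodromies}

Call \emph{dyadic} a map $z\mapsto2^kz+v$ of $\C$ with $k\in\Z$ and $v\in\Z[1/2]$.

\begin{lemma}\label{monodromy}
There are $\mu,\mu',\mu''\in\C$ such that every dyadic map is obtained by continuing the solutions of
\begin{equation}\label{ode}
\frac{dz}{d\zeta}=\frac{\mu z+\mu'}\zeta+\frac{\mu''}{\zeta-1}
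\end{equation}
along some loop in $\C\setminus\{0,1\}$ based at $1/2$.
\end{lemma}

\begin{proof}
Let $\mu=\log2/(2\pi\mathrm i)$ and consider first $\mu'=0$, $\mu''=1$. The solutions are $\zeta^\mu\int\zeta^{-\mu}(\zeta-1)^{-1}d\zeta$. The circle $|\zeta|=1/2$ acts on the initial value by $z\mapsto2z+v_0$, for some $v_0$. By the residue theorem, the circle $|\zeta-1|=1/2$ acts by $z\mapsto z+v_1$, with $v_1=2\pi\mathrm i\,2^{-\mu}\ne0$. In the variable $(z+v_0)/v_1$ the equation has the form \eqref{ode}, and the two maps become $z\mapsto2z$ and $z\mapsto z+1$. They generate the group of dyadic maps.
\end{proof}

We now code configurations by points of $\C^{16}=(\C^5)^3\times\C$. To remove the cyclic permutation, we attach to a configuration an index $h\in\Z/3\Z$, which $F$ increases by one. The stack $S_i$ is written in the block $i-h\bmod3$, so that a stack never changes block. The last coordinate holds an integer $n(h,k,q)\in4\Z$, where $n$ is injective and $n(0,0,\circ)=0$. In particular $o_0$, with $h=0$, is coded by $0$.

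Consider the pieces with $0\le k\le5$, for all values of $h$, and thicken them by letting the last coordinate range over the disc $|z_{16}-n(h,k,q)|\le1$. We get disjoint closed polydiscs $\Dom_1,\dots,\Dom_J\subset\C^{16}$. On $\Dom_j$ the counter acts by a map $F_j$ which is dyadic in each coordinate separately, and is a translation in the last one. The codes of the exact configurations form a compact subset $\mathcal E_j$ of the interior of $\Dom_j$. We add the map $F_0(z)=z/2$.

\subsection{The driving flow}

\begin{lemma}\label{driver}
There is a vector field $Y_0=(1,b(\theta,\omega))$ on $\T\times\T^2$, whose components are trigonometric polynomials, with the following properties. Let $(\theta,\psi_\theta(\omega))$ denote the orbit of $(0,\omega)$.
\begin{enumerate}[(i)]
\item There are disjoint compact sets $H_0,\dots,H_J\subset\T^2$, with $\psi_1$-invariant union $H$, such that for every sequence $(j_t)_{t\ge0}$ in $\{0,\dots,J\}$ some $\omega$ satisfies $\psi_1^t(\omega)\in H_{j_t}$ for all $t$.
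\item If $\beta\ge0$ is smooth, any two points of $\T^3$ are joined by paths whose control for the field $\beta Y_0$ is arbitrarily small in $L^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth $1$-periodic Hamiltonian on $\T^2$ whose time-one map has a transverse homoclinic point, for instance one producing an area preserving horseshoe in a disc. This property is $C^2$-open in the Hamiltonian, so it holds for a trigonometric polynomial $\mathcal H$. By the Birkhoff--Smale theorem \cite[Theorem 6.5.5]{KH}, some iterate of the time-one map has a compact invariant set conjugate to the full shift on two symbols. A higher iterate, say the $n$-th, then contains the full shift on $J+1$ symbols. We let $b$ be the Hamiltonian field of $n\mathcal H(n\theta,\omega)$, and (i) holds.

The field $Y_0$ preserves volume, so its recurrent points are dense. Two close points are joined, with a small control, by following a nearby recurrent orbit until it returns and applying (P2) at both ends. By connectedness, any two points are joined by a path whose control for $Y_0$ is at most $\eps$. Running this path at speed $\beta+\eps$ gives a control $O(\eps)$ for $\beta Y_0$.
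\end{proof}

For $1\le i\le16$ and $0\le j\le J$, choose a smooth loop $\gamma_{ij}:[0,1]\to\C\setminus\{0,1\}$, equal to $1/2$ near both ends, whose monodromy is the $i$-th component of $F_j$. The formula
\[
(\theta,\psi_\theta(\omega))\longmapsto\frac{\gamma_{ij}(\theta)-1/2}{\sin^2\pi\theta}\qquad(0<\theta<1,\ \omega\in H_j),
\]
extended by $0$ at $\theta=0$, defines a continuous function on a compact subset of $\T^3$. Approximate it uniformly by a complex trigonometric polynomial $P_i$, and put
\[
\zeta_i=\tfrac12+\sin^2(\pi\theta)\,P_i(\theta,\omega).
\]
For a good enough approximation, each $H_j$ has a compact neighborhood $O_j$ with the following property. For $\omega\in O_j$, the loop $\theta\mapsto\zeta_i(\theta,\psi_\theta(\omega))$ avoids $0$ and $1$, and is homotopic to $\gamma_{ij}$ with fixed base point.

\subsection{The vector field}

Let $\beta=\prod_i|\zeta_i(\zeta_i-1)|^2$, and let $Y_0\zeta_i$ be the derivative of $\zeta_i$ along $Y_0$. Define a matrix $\mathsf M(\theta,\omega)$ acting on $y=(y_0,\dots,y_{16})\in\C^{17}$ by
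\[
(\mathsf My)_0=0,\qquad(\mathsf My)_i=\beta\,(Y_0\zeta_i)\Big(\frac{\mu y_i+\mu'y_0}{\zeta_i}+\frac{\mu''y_0}{\zeta_i-1}\Big).
\]
The factor $\beta$ clears the denominators, so the entries of $\mathsf M$ are trigonometric polynomials. On $\mathcal M=\T^3\times\{\|y\|=1\}$ consider the vector field $Y$ given by
\begin{equation}\label{Y}
(\dot\theta,\dot\omega)=\beta Y_0,\qquad\dot y=\|y\|^2\mathsf My-\mathrm{Re}\langle\mathsf My,y\rangle\,y .
\end{equation}
Where $y_0\ne0$ we use the coordinates $z_i=y_i/y_0$ and $r=\arg y_0$. Then $\dot r=0$. Where moreover $\beta>0$, the pair $(\zeta_i,z_i)$ moves along a solution of \eqref{ode}. Calling \emph{turn} an orbit arc along which $\theta$ goes from $0$ to $1$, we obtain:
\begin{equation}\label{turn}
\text{for $\omega\in O_j$, one turn sends $(\omega,z,r)$ exactly to $(\psi_1(\omega),F_jz,r)$.}
\end{equation}

Let $\Sigma_*$ be the set of points with $\theta=0$, $r=0$ and $(\omega,z)\in\bigcup_{j=1}^JH_j\times\mathcal E_j$. Let $\Sin$ and $\Sout$ be the parts of $\Sigma_*$ with count $0$ and $5$. Let $\Sigma$ be the union of $\Sigma_*$ and of the turns having both ends in $\Sigma_*$. These sets are compact, and on $\Sigma$ we have $\beta>0$ and $y_0>0$.

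We view $\mathcal M$ as the product of the four unit spheres in $\R^{40}=\C\times\C\times\C\times\C^{17}$. Write $\xi=(\xi^{(1)},\dots,\xi^{(4)})$ and $s_i=\|\xi^{(i)}\|^2$. Trigonometric polynomials are restrictions of polynomials in the real coordinates of the first three blocks. So \eqref{Y} extends to a polynomial field $Y$ on $\R^{40}$, which rotates the first three blocks and preserves each $s_i$. Define
\[
Z^{(i)}=Y^{(i)}+\Big(1-s_i-C_0\sum_{l=1}^4(s_l-1)\Big)\xi^{(i)} .
\]
Let $\Delta$ be a simplex containing the ball $\|\xi\|^2\le5$. For $C_0$ large, $Z$ points strictly inwards along its faces. We have $Z=Y$ on $\mathcal M$, and
\begin{equation}\label{radial}
\dot s_i=2s_i\Big(1-s_i-C_0\sum_l(s_l-1)\Big).
\end{equation}
Along \eqref{radial}, the derivative of $\sum_i(s_i-1-\log s_i)$ is at most $-2\|s-\mathbf 1\|^2$, where $\mathbf 1=(1,\dots,1)$. Hence $\mathcal M$ attracts all orbits whose four blocks are nonzero.

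\subsection{Proof of Theorem \ref{field}}

We take $\delta$ small. Near $\Sigma$ the function $r=\arg y_0$ is smooth and has no critical point. The $y_0$-component of $Z$ is a real multiple of $y_0$ on all of $\R^{40}$. This proves (c).

\medskip
\emph{Proof of (b).} Suppose that such a path exists. The linearization of \eqref{radial} at $\mathbf 1$ is symmetric with eigenvalues at most $-2$. Along the path we therefore have, almost everywhere,
\[
\frac d{dt}\|s-\mathbf 1\|\le-\|s-\mathbf 1\|+C\|u\| .
\]
The initial value is $O(\delta)$, so Young's convolution inequality gives $\|s-\mathbf 1\|_*\le C\delta$. Normalize the four blocks. We get a path in $\mathcal M$, within $C\delta$ of $\Sigma$, whose control for $Y$ is at most $C(\|u\|+\|s-\mathbf 1\|)$.

Since $\beta$ is bounded below near $\Sigma$, we can take $\theta$ as time. The new path has a control $\tilde u$ for the field $Y/\beta$, with $\|\tilde u\|_*\le C\delta$. At each end, remove a piece or add an orbit arc of duration $O(\delta)$, so that the path starts and ends on $\{\theta=0\}$, within $C\delta$ of $\Sin$ and $\Sout$.

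Let $(\omega_t,z_t)$, $0\le t\le T$, be its successive passages through $\{\theta=0\}$. We have $\Sigma\cap\{\theta=0\}=\Sigma_*$. By compactness, for small $\delta$ each passage lies in some $O_{j_t}\times\Dom_{j_t}$ with $j_t\ge1$. So $z_t$ codes a configuration $p_t\in\Dom$, and the counts of $p_0$ and $p_T$ are $0$ and $5$. The turns issued from $\bigcup_jO_j\times\Dom_j$ fill a compact set near which $Y/\beta$ is smooth. By \eqref{turn} and Gronwall's lemma,
\[
|z_{t+1}-F_{j_t}z_t|\le C\int_t^{t+1}\|\tilde u\|\,d\theta,\qquad\text{hence}\qquad\sum_t|z_{t+1}-F_{j_t}z_t|^4\le C\delta^4 .
\]
For small $\delta$ each error is less than $2$. Since the codes $n(h,k,q)$ are multiples of $4$, the configurations $p_{t+1}$ and $Fp_t$ have the same $h$, $k$ and $q$. It follows that $\sum_{t<T}\cc(p_t)=5$. But Proposition \ref{price} bounds this sum by $4+C\delta^4$, a contradiction for small $\delta$.

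\medskip
\emph{Proof of (a).} It suffices to obtain a control $O(\eps)$ for all small $\eps$. Take $p_0,\dots,p_T$ from Proposition \ref{chain}, with $h=t\bmod3$ for $p_t$. Their counts are nondecreasing from $0$ to $5$, so $p_t$ has a code $z_t$ in some $\mathcal E_{j_t}$, and $z_0=0$. Fix an integer $n\ge1/\eps$ with $2^{-n}\le\eps^2$. By Lemma \ref{driver} (i), choose $\omega\in H$ whose itinerary begins with $n$ zeros followed by $j_0,\dots,j_T$.

Starting from $\xi$, follow the flow for one unit of time and use (P2) to make all four blocks nonzero. Follow the flow until it is close to $\mathcal M$, and use (P2) to land on $\mathcal M$. Next, steer the $\T^3$-component to $(0,\omega)$ by Lemma \ref{driver} (ii), while $y$ obeys its equation in \eqref{Y}. By (P2) we may arrive at a point of $\mathcal M$ with $|y_0|\ge\eps$, hence with $|z|\le1/\eps$.

Now make $n$ turns. By \eqref{turn} they bring $z$ within $\eps$ of $0$. Each turn lasts at least $1/\sup\beta$. Meanwhile we can therefore bring $r$ to $0$ with a control $O(\eps)$, by multiplying $y$ by a slowly varying phase. By (P2) we arrive at $z=0$, $r=0$, that is, in $\Sin$.

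Make $T$ more turns, and use (P2) to move the end of each from $F_{j_t}z_t$ to $z_{t+1}$. For small $\eps$, the point $F_{j_t}z_t$ lies in $\Dom_{j_{t+1}}$. It codes an exact configuration, so it lies in $\mathcal E_{j_{t+1}}$. The uncorrected turns thus belong to $\Sigma$. The path stays within $O(\eps)$ of $\Sigma$ and ends in $\Sout$. \qed

\section{Proof of Theorem \ref{main} and of Theorem \ref{quadratic}.}\label{sec:proof}

\subsection{Choice of the rates}

Let $d=41$. We identify $\Delta$ affinely with $\{\xi\in\R_+^d:\sum_j\xi_j=1\}$, keeping on it the distance of $\R^{40}$. Then $\sum_jZ_j=0$ on $\Delta$, and $Z_j>0$ where $\xi_j=0$. We write $x=w\xi$, where $w=\|x\|_1$ is the total size and $\xi\in\Delta$ is the composition.

In the coordinates $(\xi,w)$ define
\begin{align*}
E_-={}&\{w\le1\}\cup\{w\ge7\}\cup\big(\Sin^\delta\times[3,7]\big)\cup\big(\Sigma^\delta\times\{3\}\big)\cup\big(\Sout^\delta\times[1,3]\big),\\
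E_+={}&\{w=4,\ \dist(\xi,\Sin)\ge2\delta\}\cup\{w=2,\ \dist(\xi,\Sout)\ge2\delta\}\\
&\cup\{2\le w\le6,\ \dist(\xi,\Sigma)\ge2\delta\}.
\end{align*}
These are disjoint closed subsets of $\R_+^d$. By the Weierstrass theorem there is a polynomial $P(x)$ with $P\ge2$ on $E_+$ and $P\le-1$ on $E_-\cap\{w\le8\}$. For a large integer $l>\deg P$, the polynomial $g_0=P-(w/7)^l$ satisfies $g_0\ge1$ on $E_+$ and $g_0\le-1$ on all of $E_-$.

Fix an integer $m\ge\deg Z$ and put
\[
v=9^m\big(1+\sup_\Delta\|Z\|\big),\qquad t_0=\min(1,\delta/v),\qquad\Lambda=1+10/t_0,\qquad g=\Lambda g_0 .
\]
Choose $C_1>\sup_{\R_+^d}g$ so large that $Z_j+C_1\xi_j>0$ on $\Delta$ for all $j$. The rates are
\begin{equation}\label{rates}
B_j(x)=w^{m+1}\big(Z_j(\xi)+C_1\xi_j\big)+C_1x_j,\qquad D_j(x)=x_j\big(C_1w^m+C_1-g(x)\big).
\end{equation}
They are polynomials in $x$ with the announced signs. The system $\dot x=X(x)$ reads
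\begin{equation}\label{system}
\dot\xi=w^mZ(\xi),\qquad\dot w=w\,g(x).
\end{equation}

The process is irreducible on $\Z_+^d\setminus\{0\}$, and $0$ is accessible. Its generator sends the function $\|n\|_1$ to $\|n\|_1\,g(n/K)$, which is negative outside a finite set. Hence the process does not explode and dies out almost surely. This drift is in fact superlinear, so the process comes down from infinity and has a unique q.s.d.\ by \cite{MSV}; the proofs below do not use this.

\subsection{Weak forcing leads to extinction: proof of (i)}

If $w\le1$, the orbit converges to $0$ and (P2) concludes. Otherwise we first follow the flow until $w\le7$. Take a path $\xi(\tau)$ given by Theorem \ref{field} (a) with $\eps\le1$, and prolong it by an orbit of $Z$. Solve $\dot\tau=w^m$ and $\dot w=w\,g(w\xi(\tau))$. Then $w$ remains at most $7$, and $x=w\xi(\tau)$ has a control $O(\eps)$. It remains to see that $w$ reaches $1$.

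Suppose that it does not. Then $\tau\to\infty$, and the composition moves at speed at most $v$. After reaching $\Sin$, it stays in $\Sin^\delta$ during a time $t_0$. There $\dot w\le-\Lambda$ as long as $w\ge3$, so $w\le3$ at the end of this time. The size cannot cross the level $3$ upwards while the composition is in $\Sigma^\delta$. After reaching $\Sout$, the composition stays in $\Sout^\delta\subset\Sigma^\delta$ during a time $t_0$, and throughout this time $\dot w\le-\Lambda$. Since $\Lambda t_0>10$, this is a contradiction. \qed

\subsection{The process survives: proof of (ii) and (iii)}

Choose $s>0$ so small that $Z_j(\xi)\ge2s$ whenever $\xi_j\le3s$, and that $\min_j\xi_j>2s$ on $\Sigma^{4\delta}$ and at the composition of $x_0$. Put
\begin{gather*}
V=\{5\le w\le8,\ \min_j\xi_j\ge2s\},\qquad W=\{1\le w\le9,\ \xi\in\Sigma^{4\delta}\},\\
G=\{1\le w\le9,\ \min_j\xi_j\ge s\}.
\end{gather*}

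\begin{lemma}\label{check}
These sets satisfy (H1) and (H2).
\end{lemma}

\begin{proof}
By Theorem \ref{field} (c) and \eqref{system}, the function $r(\xi)$ is a first integral without critical point on a neighborhood of $W$. This gives (H1).

Consider a path issued from $V$ with $\|u\|_*\le\eta$, where $\eta$ is small. As long as it is in $G$, equations \eqref{system} hold up to errors bounded by $C\|u\|$. In particular the composition moves at speed at most $v$, and
\begin{equation}\label{easy}
\min_j\xi_j(t)\ge\min(2s+st,\,3s),\qquad w(t)\le\max(8-t,\,7).
\end{equation}
Let $t_2$ be the first time at which $w=2$, with $t_2=\infty$ if there is none. By \eqref{easy} the path stays in $G$ up to $t_2$. We claim that, for $t\le t_2$,
\begin{equation}\label{alarm}
\xi(t)\notin\Sigma^{3\delta}\quad\Longrightarrow\quad w(t)\ge5,\ \text{ and }\ w(t)\ge6\ \text{ if }t\ge1 .
\end{equation}
Indeed, on $[\max(t-t_0,0),t]$ we then have $\dist(\xi,\Sigma)\ge2\delta$. On this interval $\dot w\ge10/t_0$ almost everywhere on the set where $w\le6$. If $t\ge t_0$ this forces $w(t)\ge6$. If $t<t_0$ it gives $w(t)\ge\min(w(0),6)\ge5$.

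Suppose that $t_2<\infty$, and let $t_1$ be the last time before $t_2$ at which $w=4$. Near any time at which the path is in $E_+$, the size is strictly increasing. So the path is not in $E_+$ at the times $t_1$ and $t_2$. This means that $\xi(t_1)\in\Sin^{2\delta}$ and $\xi(t_2)\in\Sout^{2\delta}$. On $[t_1,t_2]$ we have $w\le4$, hence $\xi\in\Sigma^{3\delta}$ by \eqref{alarm}. After the time change $d\tau=w^m\,dt$, the composition is a path for $Z$ whose control has norm $\|\cdot\|_*$ at most $C\eta$. For small $\eta$ this contradicts Theorem \ref{field} (b).

Thus $2<w\le8$ and $\min_j\xi_j\ge2s$ at all times. For $t\ge1$ we have moreover $w\le7$ and $\min_j\xi_j\ge3s$, and either $w\ge6$ or $\xi\in\Sigma^{3\delta}$. After decreasing $\eta$, this gives (H2).
\end{proof}

Theorem \ref{trap} now provides $c_0>0$ such that, for $K$ large,
\begin{equation}\label{geom}
\PP_n(T_G>j)\ge\big(1-e^{-c_0K}\big)^j\qquad(n\in K*V,\ j\ge0).
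\end{equation}
Since $x_0$ is interior to $V$, assertion (ii) follows with $c=c_0/3$.

Let $\nu_K$ be a q.s.d.\ and fix $n\in K*V$. By irreducibility $\nu_K(n)>0$. By \eqref{geom},
\[
e^{-\lambda_Kj}=\PP_{\nu_K}(\tau_0>j)\ge\nu_K(n)\big(1-e^{-c_0K}\big)^j .
\]
Letting $j\to\infty$ gives $\lambda_K\le2e^{-c_0K}$.

Finally let $f(n)=\min(\|n\|_1,[K])$, and let $\mathcal L$ be the generator of $\NK$. We have $\mathcal Lf(n)\le\|n\|_1\,g(n/K)\le-1$ when $1\le\|n\|_1\le K$, and $\mathcal Lf=0$ elsewhere. Differentiating $\EE_{\nu_K}f(\NK(t))=e^{-\lambda_Kt}\nu_K(f)$ at $t=0$, we get
\[
\nu_K(\|n\|_1\le K)\le-\nu_K(\mathcal Lf)=\lambda_K\nu_K(f)\le2Ke^{-c_0K}.
\]
This proves (iii) and completes the proof of Theorem \ref{main}. \qed

\subsection{Quadratic rates: proof of Theorem \ref{quadratic}}

We keep $X,V,W,G$ and $r$ as above. Let $\Pi(x)=C_2\prod_jx_j$, with $C_2$ such that $\Pi\ge1$ on $G$. We can write
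\[
\Pi(x)X_j(x)=x_j\sum_{\mathbf b}p_{j\mathbf b}\,x^{\mathbf b},
\]
where $\mathbf b$ ranges over the multi-indices with $1\le|\mathbf b|\le n_0$, for some $n_0$.

\emph{The rates.} Introduce one species, of density $y_{\mathbf a}$, for each of these multi-indices. When $|\mathbf a|\ge2$, fix a decomposition $\mathbf a=\mathbf a'+\mathbf a''$ into nonzero multi-indices. Write the linear form $L_{\mathbf a}(y)=\sum_{j,\mathbf b}a_j\,p_{j\mathbf b}\,y_{\mathbf b}$ as $L_{\mathbf a}^+-L_{\mathbf a}^-$, where $L^\pm_{\mathbf a}$ have nonnegative coefficients. For a large constant $\varkappa$ put
\[
\tilde B_{\mathbf a}=y_{\mathbf a}(1+L_{\mathbf a}^+)+\varkappa\,y_{\mathbf a'}y_{\mathbf a''},\qquad
\tilde D_{\mathbf a}=y_{\mathbf a}(1+L_{\mathbf a}^-)+\varkappa\,y_{\mathbf a},
\]
the terms containing $\varkappa$ being omitted when $|\mathbf a|=1$. Let $\tilde X=\tilde B-\tilde D$.

On the open orthant use the coordinates $x=(y_{\mathbf a})_{|\mathbf a|=1}$ and $\epsilon_{\mathbf a}=y_{\mathbf a}/x^{\mathbf a}$ for $|\mathbf a|\ge2$. With the convention $\epsilon_{\mathbf a}=1$ for $|\mathbf a|=1$, the differential system becomes
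\begin{equation}\label{ext}
\dot x=\hat X(x,\epsilon),\qquad\dot\epsilon_{\mathbf a}=\varkappa\,(\epsilon_{\mathbf a'}\epsilon_{\mathbf a''}-\epsilon_{\mathbf a}).
\end{equation}
Here $\hat X$ is a polynomial independent of $\varkappa$, and $\hat X(x,\mathbf 1)=\Pi(x)X(x)$.

\emph{Absence of attractors.} By induction on $|\mathbf a|$, the only solution of the second equation which is bounded on $\R$ is $\epsilon=\mathbf 1$. So an attractor in the open orthant would lie in $\{\epsilon=\mathbf 1\}$. By Theorem \ref{main} (i) and (P1), from any point of this set there are paths with arbitrarily small control which leave any given compact subset of the open orthant. Hence there is no such attractor.

\emph{Hypothesis (H1).} The linearization of the second equation at $\mathbf 1$ is triangular, with eigenvalue $-\varkappa$. For a suitable Euclidean norm and a small ball $\mathsf B$ centered at $\mathbf 1$, we thus have $\frac d{dt}\|\epsilon-\mathbf 1\|\le-\frac\varkappa2\|\epsilon-\mathbf 1\|$ on $\mathsf B$. Moreover $\epsilon(t)-\mathbf 1$, as a function of the initial condition in $\mathsf B$, has $C^3$ norm at most $Ce^{-\varkappa t/2}$.

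Let $\chi(x)$ be a smooth cut-off, equal to $1$ near $W$ and supported where $r$ is a first integral of $X$. The function $e=\chi\,\langle\hat X,\nabla r\rangle$ vanishes for $\epsilon=\mathbf 1$. Let $\tilde\varphi_t$ be the flow of \eqref{ext} with $\hat X$ replaced by $\chi\hat X$. Its derivatives of order one to three are at most $Ce^{Ct}$, with $C$ independent of $\varkappa$. So $e\circ\tilde\varphi_t$ has $C^3$ norm at most $Ce^{(C-\varkappa/2)t}$. For $\varkappa$ large,
\[
\tilde r=r+\int_0^\infty e\circ\tilde\varphi_t\,dt
\]
is therefore $C^3$ and differs from $r$ by $O(1/\varkappa)$ in $C^3$. On $W\times\mathsf B$ it has no critical point, and its derivative along $\tilde X$ is $\langle\hat X,\nabla r\rangle-e=0$. We fix such a $\varkappa\ge1$.

\emph{Hypothesis (H2).} Let $\mathsf B_1\subset\mathsf B_2\subset\mathsf B$ be the closed balls of center $\mathbf 1$ and small radii $\delta_1$ and $2\delta_1$. Consider the sets $V\times\mathsf B_1$, $W\times\mathsf B_1$ and $G\times\mathsf B_2$. Take a path issued from the first one with $\|u\|_*\le\eta_1$. As long as it is in the third one,
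\[
\|\epsilon(t)-\mathbf 1\|\le\delta_1e^{-t/2}+C\eta_1,\qquad\|\epsilon-\mathbf 1\|_*\le C(\delta_1+\eta_1).
\]
After the time change $d\tau=\Pi(x)\,dt$, for which $\tau\ge t$, its $x$-component is a path for $X$ whose control has norm $\|\cdot\|_*$ at most $C(\delta_1+\eta_1)$. Choose $\delta_1$ small, and then $\eta_1$ much smaller than $\delta_1$. Lemma \ref{check} and the first inequality then give (H2) for the three product sets.

Theorem \ref{trap} yields \eqref{survival} for all initial conditions interior to $V\times\mathsf B_1$. \qed

\appendix
\section{Proof of Theorem \ref{low}.}

We identify a small compact neighborhood $G'$ of $G$ in the open orthant with a subset of a large flat torus, and extend $X$ from $G'$ to a smooth field on this torus. Let $h_t(x,y)$ be the infimum of $\frac12\int_0^t\|\dot\gamma-X(\gamma)\|^2$ over the absolutely continuous curves going from $x$ to $y$ in time $t$. Put
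\[
\Phi=\inf_{t>0}h_t,\qquad h=\liminf_{t\to\infty}h_t,\qquad\mathcal A=\{y:h(y,y)=0\}.
\]
The associated Hamiltonian is $\frac12\|p\|^2+\langle p,X\rangle$. It is $C^\infty$, and its critical value is $0$. We use Theorem 1.1 of \cite{FFR} in the following form: \emph{in dimension at most three, the set $\mathcal A$ has vanishing one-dimensional Hausdorff measure for the semi-distance $h(y,y')+h(y',y)$.}

\begin{lemma}\label{free}
If $G$ contains no attractor, then $\inf_{y\notin G}\Phi(x,y)=0$ for every $x\in G$.
\end{lemma}

\begin{proof}
Suppose that this infimum is $a>0$ for some $x$. The function $f=\Phi(x,\cdot)$ is Lipschitz, vanishes at $x$, and does not increase along orbits. Since $0\le\Phi\le h$, we have $|f(y)-f(y')|\le h(y,y')+h(y',y)$. Hence $f(\mathcal A)$ has Lebesgue measure zero, and we can choose $b\in(0,a)\setminus f(\mathcal A)$.

The set $U=\{f\le b\}$ is compact, nonempty, forward invariant and contained in $G$. By (P2), all $\omega$-limit points of the flow belong to $\mathcal A$. So every orbit issued from $U$ enters the open set $\{f<b\}$, and remains there. By compactness, $\varphi_t(U)\subset\{f<b\}$ for some $t$. Then $\bigcap_{t\ge0}\varphi_t(U)$ is an attractor contained in $G$, a contradiction.
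\end{proof}

Fix $\eps>0$. By Lemma \ref{free}, from each $x\in G$ there is a curve with $\int\|\dot\gamma-X(\gamma)\|^2<\eps$ ending outside $G$. Stopping it earlier if necessary, we may assume that it stays in the interior of $G'$. Its small translates have the same properties. By compactness, the durations of these curves can be bounded by some $t_\eps$ independent of $x$.

Modify the rates outside $G'$ so that their logarithms are bounded and Lipschitz. The large deviation lower bound \cite[Chapter 5]{SW} states that, if $n_K/K\to\gamma(0)$ and $\delta>0$, then
\[
\liminf_{K\to\infty}\frac1K\log\PP_{n_K}\Big(\sup_t\|\NK(t)/K-\gamma(t)\|<\delta\Big)\ge-\int\ell(\gamma,\dot\gamma)\,dt .
\]
Here $\ell(x,\cdot)$ is the Legendre transform of $p\mapsto\sum_jB_j(x)(e^{p_j}-1)+D_j(x)(e^{-p_j}-1)$. If $b_0>0$ is a lower bound for the rates on $G'$, this function is at least $\langle p,X(x)\rangle+b_0\|p\|^2$ there. Hence $\ell(x,v)\le\|v-X(x)\|^2/(4b_0)$ on $G'$.

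Every sequence $n_K\in K*G$ has a subsequence along which $n_K/K$ converges in $G$. It follows that, for $K$ large,
\[
\min_{n\in K*G}\PP_n(T_G\le t_\eps)\ge e^{-\eps K/(2b_0)} .
\]
By the Markov property, $\max_n\EE_n(T_G)\le t_\eps\,e^{\eps K/(2b_0)}$. Since $\eps$ is arbitrary, the theorem follows. \qed

\end{document}
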